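\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Universal groups and cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what the existence of a universal group of cardinality $\lambda<2^{<\lambda}$ implies about cardinal arithmetic. First, it implies that $\lambda=\mu^+$ for an uncountable $\mu$ with $2^{<\mu}\le\mu^+<\cf(2^\mu)$. Second, for regular $\mu$ this is best possible. With $\mu=\mu^{<\mu}$, we force $2^\mu$ to have any value of cofinality $>\mu^+$, while groups, and all complete theories of cardinality $<\mu$, have universal models in $\mu^+$. Third, we get the same with $2^{\aleph_0}=2^{<\mu}=\mu^+$.
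\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip
\noindent\S0\quad Introduction

\noindent\S1\quad Non-existence for groups
\begin{quote}
[We code first order logic by commutation, and rule out $\mu^+<\lambda<2^\mu$, also for singular $\lambda$.]
\end{quote}
\noindent\S2\quad The forcing
\begin{quote}
[We add a forest of types of size $\mu^+$, and embed each model into a branch.]
\end{quote}
\noindent\S3\quad On preserving $\mu^+$
\begin{quote}
[We amalgamate conditions over models of size $\mu$.]
\end{quote}
\noindent\S4\quad The universal models
\begin{quote}
[We read them off the forest, before and after adding $\mu^+$ Cohen reals.]
\end{quote}

\section{Introduction}

For the history of universality problems see \cite{KS} and the survey \cite{1151}. If $\lambda=2^{<\lambda}>\aleph_0$, special models give a universal group of cardinality $\lambda$. There is none in an infinite $\lambda<2^{\aleph_0}$, as there are $2^{\aleph_0}$ finitely generated groups. So the problem concerns $2^{\aleph_0}\le\lambda<2^{<\lambda}$.

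Using the oak property, Shelah \cite[0.1]{820} proved that there is no universal group in $\lambda=\mu^{++}<{\rm pp}(\mu)$ for suitable singular $\mu$. The olive property \cite{1029} extends this to regular $\lambda$ with $\mu^+<\lambda<2^\mu$. For singular $\lambda$ the club guessing method has needed pcf assumptions. The case $\lambda=\mu^+$, $2^{<\mu}\le\lambda<2^\mu$ is listed in \cite[0.7]{1029} as unresolved even for linear orders; \cite{1029} and \cite{1164} treat it under extra guessing hypotheses.

In the positive direction, universals below $2^{<\lambda}$ were forced for linear orders in $\aleph_1$ \cite{100}, and for graphs and similar classes \cite{175a}, \cite{Me}. Small universal families were forced in \cite{457}, \cite{614}, but by \cite[\S2]{820} that method does not apply to groups.

We strengthen the non-existence theorem, and show that for regular $\mu$ the resulting restrictions on $2^{<\mu}$ and $2^\mu$ are the only ones.

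\begin{theorem}\label{A}
If $\lambda<2^{<\lambda}$ and there is a universal group of cardinality $\lambda$, then $\lambda=\mu^+$ for an uncountable $\mu$ such that
\[
2^{<\mu}\le\mu^+<\cf(2^\mu).
\]
\end{theorem}

\begin{theorem}\label{B}
Assume $\aleph_0<\mu=\mu^{<\mu}$, $2^\mu=\mu^+$ and $\chi^{\mu^+}=\chi$. Let $\nu\in\{\mu,\mu^+\}$. Then in some extension preserving cofinalities:
\begin{enumerate}
\item[(a)] $2^{<\mu}=\nu$ and $2^\mu=\chi$; if $\nu=\mu^+$ then also $2^{\aleph_0}=\mu^+$;
\item[(b)] there is a universal group of cardinality $\mu^+$;
\item[(c)] every complete first order theory of cardinality $<\mu$ with infinite models has a universal model of cardinality $\mu^+$.
\end{enumerate}
\end{theorem}

Under GCH the assumptions of \ref{B} say just that $\mu$ is regular uncountable and $\cf(\chi)>\mu^+$. We single out two cases.

\begin{conclusion}
1) A singular cardinal carries a universal group iff it is strong limit.

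\noindent 2) Consistently $2^{\aleph_0}=\aleph_2$, the cardinal $2^{\aleph_1}$ is as large as we like, and there is a universal group of cardinality $2^{\aleph_0}$.
\end{conclusion}

\begin{proof}
1) By \ref{A}, as a singular $\lambda$ satisfies $\lambda=2^{<\lambda}$ iff it is strong limit.

\noindent 2) By \ref{B}.
\end{proof}

Concerning the questions in \cite{1029} (arXiv numbering), Theorem \ref{A} answers 0.5 for groups. Theorem \ref{B} answers 0.3 positively, and shows that 0.2(2) has no positive answer in ZFC. It also answers the first case of 0.6(2): no countable theory provably lacks a universal model in $\aleph_2$ when $\aleph_2=2^{\aleph_0}<2^{\aleph_1}$. The remark in \cite[\S2]{820} on non-existence in $\mu^+$ therefore needs a further hypothesis, such as club guessing. We do not decide whether $\mu$ in \ref{A} can be singular.

Several ideas are borrowed. In \S1, club guessing invariants and the bound on $\cf(2^\mu)$ come from \cite{KS}; for the coloured orders compare \cite{1151}. The regular case of \ref{non} is Shelah's \cite{1029}, and our proof of it is a form of his argument. The forcing follows \cite{175a} and \cite{Me} in embedding models into a generic one, and separates a point from its image as in \cite{AS}. It uses Todor\v{c}evi\'c's side conditions, Mitchell's strong genericity \cite{Mi}, side conditions shared along an iteration as in \cite{AM}, and partial memory as in \cite{592}. The family in \ref{prep} is related to semimorasses \cite{Ko}; for side conditions taken from a fixed family see also \cite{JK}.

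\begin{notation}
1) Cardinals are infinite. A group of cardinality $\lambda$ is \emph{universal} if every group of cardinality $\lambda$ embeds into it. For a complete theory we use elementary embeddings.

\noindent 2) $\Theta$ is a large enough regular cardinal.

\noindent 3) In a forcing notion, $q\le p$ means that $q$ is stronger.
\end{notation}

\section{Non-existence for groups}

\begin{definition}
1) Let $\Gamma$ be an infinite group, and $M$ a structure with universe $\Gamma$ in a fixed countable vocabulary. Let $\Omega=\bigoplus_{n<\omega}\Gamma$, with $\Gamma$ identified with the $0$-th summand. Let $\Sigma$ be the group of finitary permutations of $\omega$, and let $H=A_5$. Form $H^\Omega\rtimes(\Omega\rtimes\Sigma)$, where $\Sigma$ permutes coordinates and $(gFg^{-1})(\bar b)=F(\bar bg)$ for $g\in\Omega$. The \emph{parameters} are the following countably many elements:
\begin{enumerate}
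\item[(a)] the transpositions $\pi_n=(0\ n)$, with $\pi_0=1$;
\item[(b)] for $s\in H$ and a formula $\varphi$ in the variables $v_0,v_1,\dots$, the function $F_{\varphi,s}$ whose value at $\bar b$ is $1$ if $M\models\varphi[\bar b]$, and $s$ otherwise;
\item[(c)] a function $e\in H^\Omega$ whose support is the identity of $\Omega$.
\end{enumerate}
Extend the group generated by $\Gamma$ and the parameters to a group $G_M$ of cardinality $|\Gamma|$ in which the parameters lie in a two-generator subgroup. This is possible by the Higman--Neumann--Neumann theorem and amalgamation.

\noindent 2) The \emph{frame} of an embedding $f:G_M\to U$ consists of $\Th(M)$ and the images of the parameters, which we denote by the same letters. It is coded by a real and two members of $U$.

\noindent 3) The following notions depend only on $U$ and the frame. Put $y^{(n)}=\pi_ny\pi_n^{-1}$.
\begin{enumerate}
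\item[(a)] $D$ is the set of $y\in U$ such that $y^{(n)}$ commutes with $F_{\varphi,s}$ whenever $v_n$ is not free in $\varphi$.
\item[(b)] $y\sim z$ means that $y^{(m)}$ commutes with $z^{(n)}$ for all $m\ne n$.
\item[(c)] For distinct $y_1,\dots,y_k\in D$, the formula $\varphi(\bar y)$ is \emph{asserted} if for all distinct $n_1,\dots,n_k$ and all $s$, letting $g=y_1^{(n_1)}\cdots y_k^{(n_k)}$, the element $gF_{\varphi(v_{n_1},\dots,v_{n_k}),s}\,g^{-1}$ commutes with $e$.
\end{enumerate}
\end{definition}

\begin{claim}\label{clique}
1) $f[\Gamma]\subseteq D$, and $f(a)\sim f(b)$ for all $a,b\in\Gamma$. For a tuple $\bar a$ of distinct members of $\Gamma$, $\varphi(f(\bar a))$ is asserted iff $M\models\varphi[\bar a]$.

\noindent 2) $\sim$ is symmetric, and each $\{z:y\sim z\}$ is a subgroup.

\noindent 3) If $Y\subseteq D$ and $y\sim z$ for all distinct $y,z\in Y$, then the formulas asserted of tuples from $Y$ are jointly consistent with $\Th(M)$.
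\end{claim}

\begin{proof}
Parts 1) and 2) follow from the definitions, as $H$ has trivial centre.

3) Take finitely many asserted formulas, involving $y_0,\dots,y_{k-1}$, and write $v_n$ for $y_n$. Let $g=\prod_{n<k}y_n^{(n)}$. Let $\Phi$ be the set of $\varphi$ such that every $gF_{\varphi,s}g^{-1}$ commutes with $e$. Our formulas belong to $\Phi$, since the factors of $g$ commute and the irrelevant ones centralize $F_{\varphi,s}$. The set $\Phi$ is closed under $\vee$ and $\wedge$, because $H$ is perfect and
\[
[F_{\varphi,s},F_{\psi,t}]=F_{\varphi\vee\psi,[s,t]},\qquad
F_{\varphi\wedge\psi,s}=F_{\varphi,s}F_{\psi,s}F_{\varphi\vee\psi,s}^{-1}.
\]
If our formulas had no common solution in $M$, a false sentence $\bot$ would be in $\Phi$. But $g$ centralizes $F_{\bot,s}$, and some $F_{\bot,s}$ does not commute with $e$.
\end{proof}

\begin{fact}\label{facts}
1) (Shelah; see \cite[3.8, 3.9]{KS}.) If $\theta>\mu^+$ is regular, there are $S\subseteq\theta$ and sets $C_\delta\subseteq\delta$ of order type $\mu$, for $\delta\in S$, such that every club of $\theta$ includes some $C_\delta$.

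\noindent 2) (\cite{To}.) If $\kappa$ is the successor of a regular cardinal, some colouring $[\kappa]^2\to\kappa$ takes all values on every set of size $\kappa$.
\end{fact}

\begin{claim}\label{non}
If $\mu^+<\lambda<2^\mu$, there is no universal group of cardinality $\lambda$.
\end{claim}

\begin{proof}
Suppose $U$ is one, with universe $\lambda$; so $2^{\aleph_0}\le\lambda$. If $\lambda$ is regular let $\theta=\lambda$. Otherwise let $\theta<\lambda$ be a successor of a regular cardinal, above $\mu^+$ and $\cf(\lambda)$. Take $\bar C$ as in \ref{facts}(1), and let $\langle\gamma(\delta,k):k<\mu\rangle$ list $C_\delta$ increasingly. For $I\subseteq\mu$ let $R_I(\beta,\delta)$ mean that $\delta\in S$ and $\gamma(\delta,k)\le\beta<\gamma(\delta,k+1)$ for some $k\in I$.

\smallskip\noindent\underline{Case 1}: $\lambda$ is regular.

Let $\Gamma$ have universe $\lambda$, let $M_I=(\lambda,<,R_I)$, and let $f_I$ embed $G_{M_I}$ into $U$. Write $y\lhd z$ if $y\sim z$ and the formula $y<z$ is asserted. Let $E_I$ be a club of limit ordinals $\gamma$, closed under $f_I$, such that for each $y<\gamma$ the set $\{\beta:y\lhd f_I(\beta)\}$ is included in $\gamma$ or meets $\gamma$ cofinally. Choose $\delta_I$ with $C_{\delta_I}\subseteq E_I$.

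As $2^\mu>\lambda$, some $I\ne J$ have the same frame, the same $\delta$, and the same $c=f_I(\delta)=f_J(\delta)$. Say $k\in I\setminus J$. Since $\gamma(\delta,k+1)\in E_I\cap E_J$, we can choose successively $\beta_0<\beta_1<\beta_2$ in $[\gamma(\delta,k),\gamma(\delta,k+1))$ with
\[
x:=f_I(\beta_0)\ \lhd\ y:=f_J(\beta_1)\ \lhd\ z:=f_I(\beta_2).
\]
Here we use $x\lhd f_J(\delta)$ and then $y\lhd f_I(\delta)$. The points $x,y,z,c$ are pairwise $\sim$-related. The formulas $x<y$, $y<z$, $\neg R(y,c)$ and $\forall t\,(x<t<z\to R(t,c))$ are all asserted, contradicting \ref{clique}(3).

\smallskip\noindent\underline{Case 2}: $\lambda$ is singular.

Let $N\prec H(\Theta)$ have size $\lambda$, include $\lambda+1$ and contain $U$ and $\bar C$. Choose $I\subseteq\mu$ outside $N$. For each $\kappa\in[\theta,\lambda)$ which is a successor of a regular, let $\mathbf c_\kappa:[\kappa]^2\to\theta$ be onto on every set of size $\kappa$. Let $\Gamma$ be a group of size $\lambda$ with distinct elements $p_\alpha$ $(\alpha<\theta)$, and with elements $c_{\kappa,\beta}$ $(\beta<\kappa)$ satisfying
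\[
[c_{\kappa,\beta},c_{\kappa,\beta'}]=p_{\mathbf c_\kappa(\beta,\beta')}\qquad(\beta<\beta').
\]
A central extension of one free abelian group by another will do. Identify $p_\alpha$ with $\alpha$, let $M=(\Gamma,\theta,<,R_I,\mathbf c_\theta)$, and let $f$ embed $G_M$ into $U$. The frame belongs to $N$.

As $\theta>\cf(\lambda)$, some $Z\in N$ with $Z\subseteq U$ and $|Z|<\lambda$ contains $f(\alpha)$ for $\theta$ many $\alpha<\theta$. Take $\kappa>|Z|$ as above. For $y\in Z$ consider the set $\{\beta:y\sim f(c_{\kappa,\beta})\}$, and choose $\beta^*<\kappa$ outside all such sets of size $<\kappa$. Let
\[
Z_1=\{y\in Z\cap D:y\sim f(c_{\kappa,\beta^*})\},\qquad
Y=\{y\in Z_1:y\sim z\text{ for all }z\in Z_1\}.
\]
By \ref{clique}(2), every member of $Z_1$ is $\sim$-related to all of $f[\theta]$. So $f[\theta]\cap Z\subseteq Y\in N$. By \ref{clique}(3), the formulas asserted on $Y$ are realized in a model $L\in N$ of $\Th(M)$ of size $\le\lambda$. This gives a partial elementary map from $M$ to $L$, defined on $\theta$ many members of $\theta$. Using $\mathbf c_\theta$, it extends to a partial elementary map $j$ with domain $\theta$.

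Let $\langle x_i:i<\lambda\rangle\in N$ list the ordered part of $L$. Let $\rho(x)$ be the least $\beta$ with $x<j(\beta)$, or $0$ if there is none. Let $i^*\le\lambda$ be least such that $\rho$ is unbounded in $\theta$ on $\{x_i:i<i^*\}$. Then $\cf(i^*)=\theta$. Choose $\langle i_\gamma:\gamma<\theta\rangle\in N$ increasing, continuous and cofinal in $i^*$, and put $X_\gamma=\{x_i:i<i_\gamma\}$. For a club of limit $\gamma$, the set $\rho[X_\gamma]$ is a cofinal subset of $\gamma$. Take $C_\delta$ included in this club.

For $\gamma=\gamma(\delta,k+1)$, the sets $\{x\in X_\gamma:x<j(\delta)\}$ and $j[\gamma]$ are mutually cofinal. Hence $k\in I$ iff all large enough members $x$ of the first set satisfy $R(x,j(\delta))$ in $L$. This defines $I$ from members of $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{A}]
Let $U$ be universal and let $\mu$ be least with $2^\mu>\lambda$. Then $\aleph_0<\mu<\lambda$ and $2^{<\mu}\le\lambda$. By \ref{non}, $\lambda=\mu^+$.

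Suppose $\cf(2^\mu)\le\lambda$. Split the $2^\mu$ functions $g:\mu\to U$ into classes $\mathcal F_i$ $(i<\lambda)$ of size $<2^\mu$. Choose $I_i\subseteq\mu$ different from $\{k:[g(k),y]=1\}$ for all $g\in\mathcal F_i$ and $y\in U$. The graph group on generators $x_k$ $(k<\mu)$ and $y_i$ $(i<\lambda)$, in which $[x_k,y_i]=1$ iff $k\in I_i$, does not embed into $U$.
\end{proof}

\section{The forcing}

From now on $\mu,\chi$ are as in \ref{B}, $\lambda=\mu^+$ and $S=\{\delta<\lambda:\cf(\delta)=\mu\}$. \emph{Small} means of size $<\mu$. Note that $\lambda^\mu=\lambda$. We start with a preparation, which lets the iteration have any length.

\begin{claim}\label{prep}
After a forcing which preserves cofinalities and the assumptions of \ref{B}, there are $m(\xi)$, $w(\xi,\beta)$, $\cW_\beta$ and $b_\xi$, for $\xi<\chi$ and $\beta<\lambda$, as follows.
\begin{enumerate}
\item[(a)] $m(\xi)\subseteq\xi$ has size $\le\lambda$ and is closed, where $m$ is \emph{closed} if $\zeta\in m\Rightarrow m(\zeta)\subseteq m$. Each value $m(\xi)$ occurs $\chi$ times. Each subset of $\chi$ of size $\le\lambda$ is included in some $m(\xi)$.
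\item[(b)] The sets $w(\xi,\beta)$ have size $\le\mu$, increase continuously with $\beta$, and have union $m(\xi)$. Call $W$ \emph{$\beta$-closed} if $\xi\in W\Rightarrow w(\xi,\beta)\subseteq W$.
\item[(c)] $\cW_\beta$ is a family of $\beta$-closed subsets of $\chi$ of size $\le\mu$, each included in a member of every later $\cW_{\beta'}$. Also $b_\xi:\lambda\to\mu$, and $\xi\mapsto b_\xi(\beta)$ is one-to-one on each member of $\cW_\beta$.
\item[(d)] Every $x\in H(\Theta)$ belongs to some $N\prec H(\Theta)$ which suits $\chi$. Here $N$ \emph{suits} $m\subseteq\chi$ if
\begin{itemize}
\item $\delta=N\cap\lambda\in S$, and $N\cap m$ is included in a member of $\cW_\delta$;
\item for $\gamma<\delta$ and $W\in\cW_\gamma$, the set $W\cap N\cap m$ is included in a member of $\cW_\gamma\cap N$.
\end{itemize}
\end{enumerate}
\end{claim}

\begin{proof}
List $[\chi]^{\le\lambda}$ as $\langle x_\xi:\xi<\chi\rangle$, each set $\chi$ times, and recursively let $m(\xi)$ be the closure of $x_\xi\cap\xi$. This gives (a), and we choose $w$ as in (b). Both clauses survive $\lambda^+$-c.c.\ forcing.

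A condition $r$ consists of $D\in[\chi]^{\le\mu}$, an ordinal $\alpha<\lambda$, non-empty families $\cW^r_\beta$ $(\beta<\alpha)$ of at most $\mu$ subsets of $D$, and functions $b_\xi\rest\alpha$ $(\xi\in D)$, satisfying (c) below $\alpha$. A stronger condition $r'$ enlarges all these. In addition, for $\beta<\alpha$ and $W\in\cW^{r'}_\beta$, the set $W\cap D$ must be included in a member of $\cW^r_\beta$.

Decreasing sequences of length $<\lambda$ have their unions as lower bounds. We can enlarge $D$ freely. When $D$ is $\alpha$-closed, we can add a level by putting $\cW_\alpha=\{D\}$. Among $\lambda^+$ conditions, the $\Delta$-system lemma gives two with the same $\alpha$ which, on the intersection of their domains, have the same $b_\xi$ and the same traces of each $\cW_\beta$. Their union extends both. So the forcing is $\lambda^+$-c.c., has size $\chi$ and adds no $\mu$-sequences. The preservation statements and (c) follow.

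For (d), let $N_0$ be an elementary submodel of the ground model $H(\Theta)$ of size $\mu$, closed under small sequences, including $\mu+1$, and containing the forcing, a given condition and a name for $x$. Let $\delta=N_0\cap\lambda$. The union $r$ of a decreasing $N_0$-generic sequence of length $\mu$ has $D=N_0\cap\chi$ and $\alpha=\delta$, and $\cW^r_\gamma\subseteq N_0$ for $\gamma<\delta$. Adding $\cW_\delta=\{D\}$ forces that $N_0[G]$ suits $\chi$.
\end{proof}

We work in this extension. Let $\tau$ be a countable relational vocabulary with infinitely many symbols of each positive arity, among them $<$. An \emph{ordered structure} is a $\tau$-structure on a set of ordinals in which $<$ is the usual order.

\begin{definition}
1) A \emph{point} is a tuple $y=(t_y,h_y,a_y,i_y)$. Here $t_y\in{}^{<\lambda}\mu$, and its length is the \emph{level} $\ell(y)$. The other entries are ordinals $h_y\le\ell(y)+1$, $a_y\le\ell(y)$ and $i_y<\mu$. There are $\lambda$ points.

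\noindent 2) A \emph{forest} $u$ is a set of points with a strict partial order $<_u$, together with a complete $\tau$-type for each non-empty finite chain, such that:
\begin{enumerate}
\item[(a)] the predecessors of each point form a chain;
\item[(b)] $y<_uz$ implies $t_y\subseteq t_z$ and $\ell(y)<h_z$;
\item[(c)] the type of a chain says that $<$ is a linear order agreeing with $<_u$ on the chain, and it restricts to the types of the subchains.
\end{enumerate}

\noindent 3) $u\sqsubseteq v$ means that every finite chain of $u$ is a chain of $v$ with the same type.

\noindent 4) Fix a monster model for each complete $\tau$-theory. A \emph{realization} of $u$ maps each point to the monster of its theory, so that every finite chain realizes its type.
\end{definition}

The entry $h_y$ bounds the levels of all future predecessors of $y$. The label $a_y$ is needed only for the Cohen reals in \S4.

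\begin{observation}\label{amal}
Let $R$ be downward closed in a forest $u$.

\noindent 1) Every realization of $u\rest R$ extends to $u$.

\noindent 2) If $v$ is a forest, $u\cap v=R$ and $u\rest R\sqsubseteq v$, then some forest on $u\cup v$ extends both.
\end{observation}

\begin{proof}
1) By compactness consider finitely many points. Treat those outside $R$ one at a time, each after its predecessors. Each step realizes one type over a chain which has already been realized.

2) Use the transitive closure of the two orders. Points of $v$ get no new predecessors. The predecessors of $z\in u\setminus R$ are the $v$-downward closure of its predecessors in $R$, followed by its predecessors in $u\setminus R$; this is a chain. Realize $v$, extend to $u$ by 1), and read off the types.
\end{proof}

For a structure $X$ let $\hat X$ be the union of a continuous chain of $\mu$ successive ultrapowers of $X$, the $i$-th by a fixed regular ultrafilter on $|i|+\aleph_0$. For a countable vocabulary $\hat X$ is $\mu$-saturated. If $|X|\le\mu$ then $|\hat X|\le\mu$, and $|\hat\lambda|=\lambda$. For $A\subseteq\lambda$ we regard $\hat A$ as a subset of the linear order $\hat\lambda$. By \L o\'s's theorem:
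\begin{itemize}
\item $\hat A\cap\lambda=A$ and $\widehat{A\cap\beta}=\{x\in\hat A:x<\beta\}$;
\item if $x\in\hat A$ and $x\ge\beta$, then $x\ge\min(A\setminus\beta)$;
\item if $A\prec K$ are ordered structures, then $\hat A\prec\hat K$.
\end{itemize}

\begin{definition}\label{cond}
Let $m$ be closed. Suppose that for $\xi\in m$ we have defined $Q_\xi=P_{m(\xi)}$, a $Q_\xi$-name $\dot M_\xi$ for an ordered structure on $\lambda$, and $C_\xi\subseteq S$. Let $C'_\xi$ be the set of members of $C_\xi$ which are limit points of $C_\xi$.

\noindent 1) A set $X\subseteq m$ is \emph{$\gamma$-good} if it is $\gamma$-closed and $\gamma\in C'_\xi$ for all $\xi\in X$. A \emph{side condition} is a function $s$ on a small subset of $S$, such that each $s(\gamma)$ is $\gamma$-good and is covered by a small subfamily of $\cW_\gamma$. Inclusions and unions of side conditions are taken pointwise, domains included. Put
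\[
e_\xi=\{\gamma\in\dom s:\xi\in s(\gamma)\},\qquad
d_\xi=\{\gamma\in C_\xi\cap\dom s:w(\xi,\gamma)\subseteq s(\gamma)\}.
\]
Thus $e_\xi\subseteq d_\xi\cap C'_\xi$. We use the notation $d_\xi$ for members of $Q_\xi$ too.

\noindent 2) A pair $(A,f)$ is \emph{admissible} at $\xi$ for $s$ if $A\subseteq\lambda$, $f$ is a one-to-one map from a small set to the points, $A\subseteq\dom f\subseteq\hat A$, and:
\begin{enumerate}
\item[(a)] $t_{f(x)}\subseteq b_\xi$, and $x<x'$ implies $\ell(f(x))<h_{f(x')}$;
\item[(b)] if $\alpha\in A$ and $y=f(\alpha)$, then $a_y=\alpha$, and $\alpha<\eps\le\ell(y)$ for some $\eps\in d_\xi$; also $h_y=\alpha$ if $\alpha\in e_\xi$, and $h_y=\ell(y)+1$ otherwise;
\item[(c)] if $\gamma\in e_\xi$ and $x<\gamma$, then $\ell(f(x))<\gamma$.
\end{enumerate}

\noindent 3) A condition $p\in P_m$ consists of a small forest $u^p$, a side condition $s^p$, and admissible pairs $p(\xi)=(A^p_\xi,f^p_\xi)$ for $\xi\in m$. All but a small number of the pairs are empty. Each non-empty one $(A,f)$ satisfies:
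\begin{enumerate}
\item[(d)] if $\gamma\in e_\xi$ and $A\not\subseteq\gamma$, then $\gamma\in A$;
\item[(e)] $p\rest m(\xi)$ \emph{settles} $A$, that is, it decides $\dot M_\xi\rest A$ and forces it to be an elementary substructure of $\dot M_\xi$; we regard $A$ as this structure;
\item[(f)] $\ran f$ is a chain of $u^p$, and the type of $f(\bar x)$ is the type of $\bar x$ in $\hat A$.
\end{enumerate}
For closed $m'\subseteq m$, the restriction $p\rest m'$ keeps the forest, intersects each $s^p(\gamma)$ with $m'$, and keeps the pairs indexed by $m'$. We let $q\le p$ iff $u^p\sqsubseteq u^q$, $s^p\subseteq s^q$, and $p(\xi)\subseteq q(\xi)$ componentwise for all $\xi$.

\noindent 4) The objects assumed above are chosen by induction on $\xi<\chi$. As $|Q_\xi|\le\lambda$ and $2^\lambda\le\chi$, we can arrange that for each value $m$ of $m(\cdot)$, every nice $P_m$-name for an ordered structure on $\lambda$ is $\dot M_\xi$ for some $\xi$ with $m(\xi)=m$.

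Given $\dot M_\xi$, choose an increasing continuous chain $\langle N_{\xi,i}:i<\lambda\rangle$ of elementary submodels of $H(\Theta)$ of size $\mu$, with $\langle N_{\xi,j}:j\le i\rangle\in N_{\xi,i+1}$. We require that $N_{\xi,0}$ includes $\mu+1$ and contains $\xi$, $Q_\xi$, $\dot M_\xi$, the objects fixed before this definition, and the sequence of all earlier choices. Let $N_{\xi,\lambda}$ be the union, and put
\[
C_\xi=\{\delta\in S:N_{\xi,\delta}\cap\lambda=\delta\text{ and }N_{\xi,\delta}\text{ suits }m(\xi)\}.
\]
Finally $P=P_\chi$.
\end{definition}

In an admissible pair the level of $f(x)$ is weakly increasing in $x$. By (b), $x\ge\beta$ implies $\ell(f(x))>\beta$. The pair $(A,f)\rest\beta=(A\cap\beta,f\rest\{x:x<\beta\})$ is again admissible.

\begin{observation}\label{models}
1) $C_\xi$ is unbounded in $\lambda$.

\noindent 2) Let $\delta\in C_\xi$ and $N=N_{\xi,\delta}$. Then $N$ is closed under small sequences and contains $C_\xi\cap\gamma$ for $\gamma<\delta$. Also $N\cap m(\xi)=w(\xi,\delta)$, and for $\zeta$ in this set $\delta\in C'_\zeta$ and $N_{\zeta,\delta}\subseteq N$. In every forest the points belonging to $N$ form a downward closed set.

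\noindent 3) For such $\delta$, any $q\in Q_\xi\cap N$ can be extended by putting $s(\delta)=w(\xi,\delta)$.
\end{observation}

\begin{proof}
Suppose $N\prec H(\Theta)$ suits $m(\zeta)$ and contains the objects chosen at stage $\zeta$, and let $\delta=N\cap\lambda$. Then $N\cap N_{\zeta,\lambda}=N_{\zeta,\delta}$. The model $N_{\zeta,\lambda}$ includes $\lambda$ and $[m(\zeta)]^{\le\mu}$. So for $\gamma<\delta$ and $W\in\cW_\gamma\cap N$, the set $W\cap m(\zeta)$ belongs to $N_{\zeta,\delta}$, and by elementarity it is included in a member of $\cW_\gamma\cap N_{\zeta,\delta}$. Hence $\delta\in C_\zeta$. As $C_\zeta\in N$, even $\delta\in C'_\zeta$.

With \ref{prep}(d) this gives 1). It also gives the assertion about $\zeta$ in 2), and the rest of 2) follows from the definitions. So $w(\xi,\delta)$ is $\delta$-good and is included in a member of $\cW_\delta$. As all levels in $q$ are below $\delta$, part 3) follows.
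\end{proof}

\begin{claim}\label{basic}
1) The union of a small decreasing sequence of conditions is a condition.

\noindent 2) If $m$ is closed, $p\in P$, and $q\le p\rest m$ in $P_m$, then $q\cup p$ is a condition. So $P_m$ is a complete subforcing of $P$.

\noindent 3) $P$ is $\lambda^+$-c.c.
\end{claim}

\begin{proof}
Parts 1) and 2) are checked by induction on the coordinates. In 1) use the elementary chain theorem. In 2), for $\xi\notin m$ the set $e_\xi$ does not change and $d_\xi$ can only grow.

3) The coordinates which have non-empty pairs or belong to some $s^p(\gamma)$ form a set of size $\le\mu$. Apply the $\Delta$-system lemma to these sets. Among $\lambda^+$ conditions we find two with the same forest, the same $\dom s$, and the same $e_\xi$ and pairs on the root. Their union is a condition, for the same reason as in 2).
\end{proof}

Call $p$ \emph{full at $\xi$} if $\ran f^p_\xi$ is downward closed in $u^p$, and \emph{full} if this holds for all $\xi$. Call $K\subseteq\lambda$ \emph{separated} at $\xi$ if for every $\beta\in K$ the least member $\eps_\beta$ of $d_\xi$ above $\beta$ exists and is not in $e_\xi$. By (b) and (c), the set $A$ of an admissible pair is separated.

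\begin{claim}\label{ops}
1) Any condition can be made full at $\xi$ by enlarging only $f_\xi$. Each new member of the domain lies below an old one.

\noindent 2) Let $(A,f)$ be admissible at $\xi$, and let $K\supseteq A$ be small and separated. Then $f$ extends to a function $g$ on $\dom f\cup K$ with $(K,g)$ admissible. The new values can avoid any given small set.

\noindent 3) Let $p$ be full at $\xi$ and let $p\rest m(\xi)$ settle $K$. Suppose $(K,g)\supseteq p(\xi)$ is admissible, satisfies (d), and $\ran g\cap u^p=\ran f^p_\xi$. Then $p$ can be extended by replacing $p(\xi)$ with $(K,g)$ and adding $\ran g$ to the forest.
\end{claim}

\begin{proof}
1) The downward closure of $\ran f_\xi$ is a small chain. By saturation of $\hat A$, extend $f_\xi^{-1}$ to it, preserving types. Clause (a) follows from the definition of a forest. For (c), if $\gamma\in A$ use $h_{f_\xi(\gamma)}=\gamma$. Otherwise $A\subseteq\gamma$ by (d), so all old levels, and hence all new ones, are below $\gamma$.

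2) Taking unions, it suffices to add one ordinal $\beta\notin A$. Let
\[
\theta=\sup\big(\{\eps_\beta\}\cup\{\ell(f(x)):x<\beta\}\big),\qquad g(\beta)=(b_\xi\rest\theta,h,\beta,i),
\]
with $h$ as prescribed by (b) and $i$ new. If $\beta<\gamma\in e_\xi$, then $\theta<\gamma$ by separation, (c) and $\cf(\gamma)=\mu$. This gives (c).

We check (a). If $x<\beta$ then $\ell(f(x))<h$, by (c) when $\beta\in e_\xi$ and trivially otherwise. Let $x>\beta$, so that $x\ge\alpha:=\min(A\setminus\beta)$. If $\alpha\in e_\xi$, then $\theta<\alpha=h_{f(\alpha)}$. Otherwise $\theta\le\ell(f(\alpha))<h_{f(\alpha)}$. In both cases $\theta<h_{f(x)}$ follows.

3) Give $\ran g$ the order and types of $\hat K$, and apply \ref{amal}(2) with $R=\ran f^p_\xi$.
\end{proof}

\section{On preserving $\mu^+$}

\begin{definition}
Let $\delta\in C_\eta$, $N=N_{\eta,\delta}$ and $p,q\in Q_\eta$. We say that $q$ \emph{includes $p\cap N$} if:
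\begin{enumerate}
\item[(a)] $u^p\rest N\sqsubseteq u^q$;
\item[(b)] for $\gamma\in\delta\cap\dom s^p$, we have $\gamma\in\dom s^q$ and $s^p(\gamma)\cap N\subseteq s^q(\gamma)$;
\item[(c)] for $\xi\in w(\eta,\delta)$, we have $A^p_\xi\cap N\subseteq A^q_\xi$ and $f^p_\xi\cap N\subseteq f^q_\xi$.
\end{enumerate}
\end{definition}

If $\delta\in d^p_\eta$, the last clause says exactly that $p(\xi)\rest\delta\subseteq q(\xi)$.

\begin{claim}\label{refl}
Let $\delta\in C_\eta$, $N=N_{\eta,\delta}$ and $p\in Q_\eta$. If $D\in N$ is dense below $p$ in $Q_\eta$, then some $q\in D\cap N$ includes $p\cap N$.
\end{claim}

\begin{proof}
Let $\gamma\in\delta\cap\dom s^p$. As $N$ suits $m(\eta)$, the set $s^p(\gamma)\cap N$ is covered by a small union $X$ of members of $\cW_\gamma\cap N$. Let $Z$ be the small set of $\xi\in N\setminus s^p(\gamma)$ with $A^p_\xi\ne\emptyset$. Let $X_\gamma$ be the largest $\gamma$-good subset of $(X\cap m(\eta))\setminus Z$. Then $X_\gamma\in N$ and $s^p(\gamma)\cap N\subseteq X_\gamma\subseteq N$.

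Add $X_\gamma$ to $s^p(\gamma)$ for each such $\gamma$. This does not change $e_\xi$ when $A^p_\xi\neq\emptyset$, so it gives a condition $p^*\le p$. All the data in $p^*\cap N$ belong to $N$. Some member of $D$ includes these data, and we apply elementarity.
\end{proof}

The heart of the proof is the following.

\begin{claim}\label{main}
Let $p\in Q_\eta$ be full, $\delta\in d^p_\eta$ and $N=N_{\eta,\delta}$. Every $q\in Q_\eta\cap N$ which includes $p\cap N$ is compatible with $p$.
\end{claim}

We prove \ref{main} by induction on $\eta$, so we first draw its consequences.

\begin{claim}\label{cons}
Assume \ref{main} for $\xi$, and let $p\in Q_\xi$.

\noindent 1) If $\delta\in d^p_\xi$, then $p$ is $(N_{\xi,\delta},Q_\xi)$-generic.

\noindent 2) Suppose moreover that $p$ is full and settles $A$, and that $r\in Q_\xi$ includes $p\cap N_{\xi,\delta}$. Then $A\cap\delta\prec A$, and $r$ settles $A\cap\delta$ as this same structure.

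\noindent 3) Let $X\subseteq\lambda$ be small and $e\subseteq(d^p_\xi\cap C'_\xi)\cup\{\lambda\}$. Then some $p'\le p$ settles a small $K\supseteq X$ such that $d^{p'}_\xi$ meets $(\sup(K\cap\gamma),\gamma)$ for every $\gamma\in e$.
\end{claim}

\begin{proof}
1) Make an arbitrary extension of $p$ full, and use \ref{refl} and \ref{main}.

2) By 1), $p$ forces $\dot M_\xi\rest\delta\prec\dot M_\xi$. Ordered structures have definable Skolem functions, so $p$ forces $A\cap\delta\prec\dot M_\xi$. This statement has its parameters in $N_{\xi,\delta}$. If an extension of $r$ forced its negation, then by \ref{refl} so would a member of $N_{\xi,\delta}$ including $p\cap N_{\xi,\delta}$. That contradicts \ref{main}.

3) First settle a small $K\supseteq X$, using \ref{basic}(1). Then treat the members $\gamma$ of $e$ one at a time. If $\gamma=\lambda$, use \ref{models}(3) and $Q_\xi\subseteq N_{\xi,\lambda}$. Otherwise make the current condition $p'$ full, and take $q\in N_{\xi,\gamma}$ including $p'\cap N_{\xi,\gamma}$. Choose $\eps\in C_\xi\cap(\sup(K\cap\gamma),\gamma)$ with $q\in N_{\xi,\eps}$, and extend $q$ at $\eps$ by \ref{models}(3). The result is in $N_{\xi,\gamma}$, so it is compatible with $p'$.
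\end{proof}

\begin{proof}[Proof of \ref{main}]
We add $p$ to $q$ level by level. The name $\dot M_\xi$ may depend on the forest, but clause \ref{cond}(2)(b) lets us decide the type of a tuple before its image has to be placed.

Let $a=\{\xi:A^p_\xi\ne\emptyset\}$ and $B_\xi=\ran f^p_\xi$. For $\delta\le\eps<\lambda$ let $W_\eps$ be the least $\eps$-closed set including $w(\eta,\delta)$. So $W_\delta=N\cap m(\eta)$.

\smallskip\noindent $(*)_1$ If $\eps\ge\delta$ is a limit and $\xi\ne\zeta$ are in $W_\eps$, then $B_\xi\cap B_\zeta$ has no point of level $\ge\eps$.

[Why? Each $W_\beta$ is included in a member of $\cW_\beta$. If $\eps>\delta$, then $\xi,\zeta\in W_\beta$ for some $\beta<\eps$, so $b_\xi(\beta)\ne b_\zeta(\beta)$. If $\eps=\delta$, then $b_\xi\neq b_\zeta$, and they differ below $\delta$ by elementarity.]

\smallskip\noindent $(*)_2$ Let $\gamma\in e^p_\xi$. Let $r$ be a condition with $s^p\subseteq s^r$, $e^r_\xi\setminus\gamma=e^p_\xi\setminus\gamma$, $A^r_\xi\subseteq\gamma$ and $p(\xi)\rest\gamma\subseteq r(\xi)$. Then $r(\xi)\cup p(\xi)$ is admissible for $s^r$.

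[Why? The arguments and levels in $r(\xi)$ are below $\gamma$. The rest of $p(\xi)$ has levels above $\gamma$. If non-empty, it starts with the argument $\gamma$, whose image $y$ has $h_y=\gamma$.]

\smallskip\noindent\underline{Step A}: Approximations.

An \emph{approximation} is a condition $r\le q$ in $Q_\eta$ with $s^p\subseteq s^r$, together with a subset of $a$ whose members are called \emph{started}, such that the following hold. Write $R=u^r\cap u^p$.
\begin{enumerate}
\item[(i)] $R$ is downward closed in $u^p$, and $u^p\rest R\sqsubseteq u^r$.
\item[(ii)] If $\xi\in a$ is not started, then $A^r_\xi=\emptyset$ and $e^r_\xi=e^p_\xi$.
\item[(iii)] If $\xi$ is started, then $r(\xi)\cup p(\xi)$ is admissible for $s^r$, and $A^r_\xi\cap A^p_\xi$ is a common elementary substructure of $A^r_\xi$ and $A^p_\xi$. Each $x\in\dom f^p_\xi\setminus\dom f^r_\xi$ lies above $\dom f^r_\xi$ and has $f^p_\xi(x)\notin u^r$. We call such $x$, and its image, \emph{waiting}.
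\item[(iv)] The sets $B_\xi\setminus R$, for started $\xi$, are pairwise disjoint.
\end{enumerate}
We shall strengthen $r$ and start more coordinates, in a small number of moves. At limits we take unions, which are again approximations.

\smallskip\noindent\underline{Step B}: Advancing a started coordinate $\xi$ to a set $K$.

Assume that $K\supseteq A^r_\xi$ is small, separated, and settled by $r\rest m(\xi)$. Assume also that $K$ is an initial segment of $K\cup A^p_\xi\cup e^r_\xi$, and that $K\cap A^p_\xi$ is a common elementary substructure of $K$ and $A^p_\xi$. By (iii) and \ref{cond}(3)(d), the set $K=A^r_\xi$ always qualifies.

Make $r$ full at $\xi$ by \ref{ops}(1). Clause (iii) survives, since the new arguments lie below old ones. By \ref{ops}(2), extend $r(\xi)\cup p(\xi)$ to an admissible pair on $K\cup A^p_\xi$, with the new values outside $u^r\cup u^p$. Its restriction to $\hat K$ is admissible and satisfies (d). Put this restriction into $r$ by \ref{ops}(3).

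The new members of $R$ are points $f^p_\xi(x)$ with $x\in\hat K$. As $p$ is full, all their $u^p$-predecessors have this form too. Chains of such points get their types from $\widehat{K\cap A^p_\xi}$ in both forests. So (i) holds. By (iv), no waiting point of another coordinate was added. Thus we have an approximation in which $A^r_\xi=K$ and no member of $\hat K$ is waiting at $\xi$.

\smallskip\noindent\underline{Step C}: The induction.

There is one stage for each $\eps\in\dom s^p\setminus\delta$. At its end we require:
\begin{enumerate}
\item[$(\alpha)$] all started coordinates are in $W_\eps$, every $A^r_\xi$ is included in $\eps$, and $s^r$ agrees with $s^p$ from $\eps$ on;
\item[$(\beta)$] each point of $R$ of level $\ge\eps$ is in $B_\xi$ for some started $\xi$;
\item[$(\gamma)$] if $\xi$ is started, $\eps'\in d^p_\xi$ and $\eps'\le\eps$, then $A^p_\xi\cap\eps'\subseteq A^r_\xi$.
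\end{enumerate}

At stage $\delta$, let $r$ be $q$ with side condition $s^q\cup s^p$, and start $a\cap N$. For $\xi\in N$ the new members of $e_\xi$ are $\ge\delta$, so $r$ is a condition. We have $R=u^p\cap N$. Clause (iii) follows from $(*)_2$ and \ref{cons}(2), and (iv) from $(*)_1$. The other requirements are immediate.

At the beginning of a stage $\eps>\delta$ we have $(\alpha)$, $(\beta)$, and $(\gamma)$ for $\eps'<\eps$. We keep $(\alpha)$ and $(\beta)$ throughout the stage.

First advance every started $\xi$ to $A^r_\xi$. A waiting $x$ now satisfies $x\ge\alpha:=\min(A^p_\xi\setminus A^r_\xi)$. By $(\gamma)$, the set $d^p_\xi$ misses $(\alpha,\eps)$. So by \ref{cond}(2)(b) every waiting point has level $\ge\eps$. We can therefore add to $u^r$, by \ref{amal}(2), all points of $u^p$ of level $<\eps$.

Next go through those $\xi\in a\cap W_\eps$ with $\eps\in d^p_\xi$, in increasing order. For each we arrange that $\xi$ is started and $p(\xi)\rest\eps\subseteq r(\xi)$, which gives $(\gamma)$. Let $N'=N_{\xi,\eps}$. Each $\zeta\in a\cap w(\xi,\eps)$ has been treated already, because $\zeta<\xi$, $\zeta\in W_\eps$ and $\eps\in e^p_\zeta$. So $r\rest m(\xi)$ includes $(p\rest m(\xi))\cap N'$. By \ref{cons}(2):

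\smallskip\noindent $(*)_3$ $A^p_\xi\cap\eps\prec A^p_\xi$, and $r\rest m(\xi)$ settles $A^p_\xi\cap\eps$ as this structure.

\smallskip\noindent\underline{Case 1}: $\xi$ is not started.

Add the points $f^p_\xi(x)$, $x<\eps$, by \ref{amal}(2). Put $r(\xi)=p(\xi)\rest\eps$ and start $\xi$. By (ii) and $(*)_3$ this is a condition. All points of $B_\xi$ outside the old $R$ have level $\ge\eps$, so by $(*)_1$ they are in no other started $B_\zeta$. The points now waiting at $\xi$ have level $>\eps$, so by $(\beta)$ and $(*)_1$ they are not in $R$. Hence (iii) and (iv) hold.

\smallskip\noindent\underline{Case 2}: $\xi$ is started and $\eps\in e^p_\xi$.

Every $f^p_\xi(x)$ with $x<\eps$ has level $<\eps$, so it is not waiting. There is nothing to do.

\smallskip\noindent\underline{Case 3}: $\xi$ is started and $\eps\notin e^p_\xi$.

Let $e=e^r_\xi\cap\eps$ and $X=A^r_\xi\cup(A^p_\xi\cap\eps)\cup e$. The set $D$ of conditions in $Q_\xi$ satisfying the conclusion of \ref{cons}(3) for $X,e$ is dense below $r\rest m(\xi)$. It belongs to $N'$, as $X$, $e$ and $C_\xi\cap\sup e$ do. By \ref{refl}, take $q'\in D\cap N'$ including $(r\rest m(\xi))\cap N'$, with a witness $K\in N'$.

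Amalgamate $u^r$ and $u^{q'}$ over $u^r\cap N'$ by \ref{amal}(2), and replace $s^r$ by $s^r\cup s^{q'}$. For $\zeta\in w(\xi,\eps)$ replace $r(\zeta)$ by $q'(\zeta)$, which includes it by $(\alpha)$. For these $\zeta$, the set $e_\zeta$ agrees with $e^{q'}_\zeta$ below $\eps$. For other $\zeta$ it is unchanged. So we get a condition extending $r$ and $q'$.

The new points have level $<\eps$, so $R$ is unchanged. The coordinates in $a\cap w(\xi,\eps)$ are started, and they keep (iii) by $(*)_2$. So we have an approximation. The set $K$ is now separated, by the choice of $q'$ and because $K\subseteq\eps\in d^r_\xi\setminus e^r_\xi$. Also $K\cap A^p_\xi=A^p_\xi\cap\eps$. By $(*)_3$ we may advance $\xi$ to $K$, and this finishes the case.

\smallskip\noindent\underline{Step D}: The end.

After all stages, $(\gamma)$ gives $A^p_\xi\subseteq A^r_\xi$ for every started $\xi$. Advance each of them to $A^r_\xi$ once more, so that nothing is waiting. Add the rest of $u^p$ by \ref{amal}(2), and put $r(\xi)=p(\xi)$ for the unstarted $\xi\in a$. By (ii) and induction on the coordinates, this is a condition. It extends $p$ and $q$.
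\end{proof}

\section{The universal models}

Let $V_1$ be a generic extension by $P$, and let $U$ be the union of the forests in the generic filter.

\begin{claim}\label{gen}
1) In $V_1$, for every ordered structure $M$ on $\lambda$ there is a map $f$ from $\lambda$ onto a chain of $U$ which preserves types and satisfies $a_{f(\alpha)}=\alpha$.

\noindent 2) $P$ preserves cofinalities, and in $V_1$ we have $2^{<\mu}=\mu$ and $2^\mu=\chi$.
\end{claim}

\begin{proof}
1) By \ref{basic} and the bookkeeping, $M$ is the value of some $\dot M_\xi$. So it suffices to extend a given $p$ to have a given $\alpha$ in $A_\xi$. Apply \ref{cons}(3) to $p\rest m(\xi)$ with $X=A^p_\xi\cup e^p_\xi\cup\{\alpha\}$ and $e=e^p_\xi\cup\{\lambda\}$, and join the result to $p$. The set $K$ is separated and includes $e_\xi$. Now apply the three parts of \ref{ops} in turn.

2) By \ref{basic}, no small sequences are added and cofinalities above $\lambda$ are preserved. The graph of any function $\mu\to\lambda$ is a relation of some $\dot M_\xi$. By \ref{models}(3) and \ref{cons}(1), its range is bounded. So $\lambda$ stays regular. Counting names gives $2^\mu\le\chi^\lambda=\chi$.

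Let $\zeta<\xi$ and $p\in P$, and take $\alpha\in\mu\setminus A^p_\xi$. As in 1), first put $\alpha$ into $A_\zeta$, which leaves $A_\xi$ unchanged. Then put $\alpha$ into $A_\xi$, with a new point as its image. So the generic maps $f_\xi\rest\mu$ are pairwise distinct. As $|U|\le\lambda$, we get $2^\mu=\lambda^\mu\ge\chi$.
\end{proof}

\begin{claim}\label{count}
Every countable complete theory $T$ with infinite models has a universal model in $\lambda$:

\noindent 1) in $V_1$;

\noindent 2) in $V_1[G]$, where $G:\lambda\to2$ is generic for the forcing with finite partial functions.
\end{claim}

\begin{proof}
1) We may assume that the vocabulary of $T$ is included in $\tau\setminus\{<\}$. Realize $U$ by \ref{amal}(1). In each monster take an elementary submodel of size $\le\lambda$ containing the images of the points. There are at most $2^{\aleph_0}$ such models. By \ref{gen}(1), every ordered structure on $\lambda$ embeds elementarily into one of them. Take a joint elementary extension, of size $\lambda$, of those reducts which satisfy $T$.

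2) We may assume that the vocabulary of $T$ is in $V_1$. Work first in $V_1$, and let $\dot K$ be a name for a structure on $\lambda$ in this vocabulary. By the countable chain condition, we can move its universe to a set $X\subseteq\lambda$ so thin that each statement $\dot K\models\varphi[\bar\alpha]$, for non-empty $\bar\alpha$ from $X$, is decided by a maximal antichain supported below $\max\bar\alpha$.

Define an ordered structure $M(\dot K)$ on $\lambda$. For each formula $\varphi(\bar x)$ and finite binary sequence $\bar v$ it has a relation $R_{\varphi,\bar v}(\bar\alpha,\bar\beta)$. This says that $\bar\alpha$ is from $X$, the $\beta_j$ are distinct, and the condition $\{(\beta_j,v_j)\}_j$ forces $\dot K\models\varphi[\bar\alpha]$. We use the same symbols of $\tau$ for all $\dot K$. Let $U^*$ consist of the points of $U$ whose theory is $\Th(M(\dot K))$ for some $\dot K$.

Now work in $V_1[G]$. For a non-empty finite chain $\bar y$ of $U^*$, call $\varphi(\bar y)$ \emph{asserted} if there are distinct points $z_j$, below the top of $\bar y$, such that the type of $\bar y\bar z$ contains $R_{\varphi,\bar v}(\bar y,\bar z)$, where $v_j=G(a_{z_j})$. Let $U_T$ be the set of $y\in U^*$ such that $\sigma\wedge y=y$ is asserted for every $\sigma\in T$.

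\smallskip\noindent $(*)$ Let $\bar y$ be a finite chain in $U_T$. Suppose finitely many formulas asserted of subchains of $\bar y$ logically imply $\psi(\bar y')$, where $\bar y'$ is a non-empty subchain. Then $\psi(\bar y')$ is asserted. Moreover no contradictory formula is asserted.

[Why? All the witnesses $z_j$ lie on one chain, and each has a single value $G(a_{z_j})$. In $M(\dot K)$, the union of compatible conditions forces the logical consequences of what they force. No condition forces a contradiction. A condition forcing $\psi[\bar\alpha]$ still does so when its coordinates $\ge\max\bar\alpha$ are deleted. Each instance of these facts is a first order sentence, so it belongs to the type of the chain.]

\smallskip
We claim that the formulas asserted of chains in $U_T$ are jointly consistent with $T$. Take finitely many points of $U_T$ and treat each after its predecessors. We choose their values in an $\aleph_0$-saturated model of $T$, satisfying all formulas asserted of the points treated so far. When we reach $z$, the treated points comparable with it form a chain $\bar y$ below $z$. Let $\varphi(\bar y,z)$ be a finite conjunction of asserted formulas. If $\bar y$ is non-empty, then $\exists x\,\varphi(\bar y,x)$ is asserted by $(*)$, hence satisfied. If $\bar y$ is empty, then $\exists x\,\varphi(x)\in T$, since otherwise a contradiction would be asserted of $z$. Saturation gives a value for $z$.

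So these formulas are realized in one model $L$ of $T$ of size $\lambda$. Any model $K$ of $T$ of size $\lambda$ is isomorphic to the value of some $\dot K$ as above. Take $f$ for $M(\dot K)$ from \ref{gen}(1). If $K\models\varphi[\bar\alpha]$, this is forced by a finite part of $G$ below $\max\bar\alpha$. Since $a_{f(\beta)}=\beta$, the formula $\varphi(f(\bar\alpha))$ is asserted. Hence $f[X]\subseteq U_T$, and $f$ induces an elementary embedding of $K$ into $L$.
\end{proof}

\begin{proof}[Proof of \ref{B}]
Use $V_1$ if $\nu=\mu$, and $V_1[G]$ if $\nu=\mu^+$. Clause (a) follows from \ref{gen}(2) and counting names. In both models $\lambda^{<\mu}=\lambda$. For (b), take the direct sum of universal models of the $2^{\aleph_0}\le\lambda$ complete theories of infinite groups.

For (c), we may assume that $T$ has a relational vocabulary, with $n$-place symbols $R_{n,i}$ for $i<\kappa$, where $\kappa<\mu$. Code a model of $T$ on $\lambda$ by the countably many relations $R_n(i,\bar x)\Leftrightarrow i<\kappa\wedge R_{n,i}(\bar x)$. By \ref{count}, the code embeds elementarily into one of $\le\lambda$ fixed structures of size $\lambda$. Such a structure, together with the images of the ordinals $i<\kappa$, defines a model of $T$ into which the given model embeds elementarily. At most $\lambda^\kappa=\lambda$ models arise in this way. A joint elementary extension of them of size $\lambda$ is universal.
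\end{proof}

\begin{question}
1) Can $\mu$ in \ref{A} be singular? It would then be a strong limit with $2^\mu>\mu^+$.

\noindent 2) In \ref{B} with $\nu=\mu^+$, can the least $\kappa$ with $2^\kappa=\mu^+$ be uncountable?
\end{question}

\end{document}
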